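\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\ex}{\mathrm{ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{sublemma}{}[theorem]

\title{Caterpillar ladders and the display sets of tree-child networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Different rooted phylogenetic networks can embed the same phylogenetic trees. Linz and Semple showed that deleting a reticulation arc from a binary tree-child network loses no embedded tree precisely when the arc is an end rung of a tight caterpillar ladder. In this paper, we drop the assumptions that one network is obtained from the other and that both are tree-child. For an arbitrary network $\cN$ and a binary tree-child network $\cM$, we characterize when every tree embedded in $\cN$ is embedded in $\cM$. The characterization uses trees with at most four leaves and a variant of caterpillar ladders, and it can be tested in polynomial time. In particular, one can decide in polynomial time whether two binary tree-child networks embed the same trees, which answers a question of D\"ocker, Linz, and Semple. We also show that recognizing non-essential arcs in non-binary tree-child networks takes polynomial time for every fixed bound on the in-degree, and is coNP-complete without such a bound. Lastly, the comparison problem becomes coNP-complete if $\cM$ is binary and reticulation-visible.
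\end{abstract}

\section{Introduction}

Rooted phylogenetic networks model the history of species whose lineages have merged as well as split, for example through hybridization or lateral gene transfer. The history of an individual gene is usually still a tree. A network $\cN$ is therefore often examined through its \emph{display set} $T(\cN)$, the set of phylogenetic trees embedded in it. This set may be exponentially larger than $\cN$, and so one would like to compare display sets without listing them.

Linz and Semple~\cite{LS} studied the case of two networks that differ by a single arc. They call an arc \emph{non-essential} if its deletion does not change the display set. Their main theorem states that a reticulation arc of a binary tree-child network is non-essential if and only if it is the first or last rung of a subgraph called a \emph{tight caterpillar ladder}. These ladders have since been used by Semple and Wicke~\cite{SW} in bounding the size of a display set from below; for the upper bound, see Murakami and Semple~\cite{MS}. However, non-essential arcs do not explain all coincidences between display sets. As we illustrate in Section~\ref{sec:statement}, two non-isomorphic tree-child networks can have the same display set although neither has a non-essential arc.

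For two networks $\cN$ and $\cM$ with the same leaves, {\sc Display-Set-Containment} asks whether $T(\cN)\subseteq T(\cM)$, and {\sc Display-Set-Equivalence} asks whether $T(\cN)=T(\cM)$. The second problem was raised for reticulation-visible networks by Gunawan et al.~\cite{GDZ}, and both are $\Pi_2^P$-complete in general~\cite{DLS19}. On the positive side, two binary normal networks have the same display set only if they are isomorphic~\cite{W}. D\"ocker, Linz, and Semple~\cite{DLS21} solved {\sc Display-Set-Equivalence} in quadratic time for binary networks of which one is normal and the other is tree-child. They asked for its complexity when both are tree-child and, to our knowledge, this question has remained open. Janssen and Murakami~\cite{JM} decide in linear time whether one tree-child network is a subnetwork of another. This is sufficient for containment of display sets, but it is not necessary.

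In this paper, we characterize when $T(\cN)\subseteq T(\cM)$, where $\cM$ is a binary tree-child network and $\cN$ is \emph{any} phylogenetic network. The setting of~\cite{LS} is the case in which $\cN$ is also binary and tree-child, and $\cM$ is obtained from it by deleting one arc. The obstructions are trees with at most four leaves and \emph{open ladders} which, roughly speaking, are stretched caterpillar ladders without their end rungs. There can be exponentially many open ladders, but we show that all of them can be tested against $\cN$ in polynomial time. This answers the question of~\cite{DLS21}.

We then examine the two hypotheses on $\cM$. For non-binary tree-child networks, non-essential arcs can be recognized in polynomial time whenever the in-degrees are bounded, whereas the problem is coNP-complete if they are not. For binary reticulation-visible networks, {\sc Display-Set-Containment} is coNP-complete. We do not settle {\sc Display-Set-Equivalence} for reticulation-visible networks. Also, our polynomials have large degree, so the algorithms of~\cite{DLS21,LS} remain faster in the cases that they cover.

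Besides the ladders of~\cite{LS}, we use two known tools. One is the encoding of trees and tree-child networks by lineage taxon strings, due to Zhang et al.~\cite{Z} and applied to tree containment by Ugurlu and Zhang~\cite{UZ}. The other is the pebbling method of Fortune et al.~\cite{FHW} for following a bounded number of paths in an acyclic digraph. The main new step, Lemma~\ref{l:glue}, shows that a bounded number of paths suffices even though a ladder can involve arbitrarily many leaves.

The paper is organized as follows. Section~\ref{sec:prelim} gives definitions and describes the encoding. Section~\ref{sec:statement} introduces open ladders and states the main theorem. The characterization is proved in Section~\ref{sec:proof} and turned into an algorithm in Section~\ref{sec:algorithm}. Sections~\ref{sec:nonbinary} and~\ref{sec:visible} treat non-binary tree-child networks and reticulation-visible networks, respectively.

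\section{Preliminaries}\label{sec:prelim}

Let $X$ be a finite set with at least two elements.

\medskip
\noindent{\bf Phylogenetic networks.} A \emph{phylogenetic network on $X$} is an acyclic digraph without parallel arcs that has a single source, the \emph{root}, of out-degree two. Its sinks, the \emph{leaves}, are the elements of $X$ and have in-degree one. Every other vertex is either a \emph{tree vertex}, with one parent and two children, or a \emph{reticulation}, with at least two parents and one child. Arcs that end at reticulations are \emph{reticulation arcs}. The network is \emph{binary} if each reticulation has exactly two parents, and it is a \emph{phylogenetic $X$-tree} if it has no reticulation.

A network is \emph{tree-child}~\cite{CRV} if every vertex other than a leaf has a child that is not a reticulation. It is \emph{normal} if, in addition, no parent of a reticulation is an ancestor of another parent of that reticulation. It is \emph{reticulation-visible} if, for each reticulation $r$, there is a leaf $x$ such that all directed paths from the root to $x$ contain $r$. Tree-child networks are reticulation-visible.

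For a phylogenetic $X$-tree $\cT$ and a non-empty set $Y\subseteq X$, we write $\cT|Y$ for the smallest subtree connecting $Y$, with vertices of in-degree and out-degree one suppressed. The tree on $\{a,b,c\}$ in which $a$ and $b$ share a parent is denoted by $ab|c$.

\medskip
\noindent{\bf Switchings.} A \emph{switching} $\sigma$ of a network $\cN$ assigns to each non-root vertex $v$ one of its parents $\sigma(v)$. We say that $\sigma$ \emph{uses} the arc $(\sigma(v),v)$. The \emph{$\sigma$-path} of a leaf $y$ is the sequence $y,\sigma(y),\sigma(\sigma(y)),\ldots$ ending at the root. The first common vertex of the $\sigma$-paths of $x$ and $y$ is denoted by $x\vee_\sigma y$.

The arcs used by $\sigma$ form a spanning tree, and restricting this tree to $X$ gives a phylogenetic $X$-tree $\cT_\sigma$. The \emph{display set} $T(\cN)$ consists of all trees $\cT_\sigma$, and we put $T(\cN)|Y=\{\cT|Y:\cT\in T(\cN)\}$. A reticulation arc $e$ is \emph{non-essential} if every tree in $T(\cN)$ arises from a switching that does not use $e$. Otherwise, it is \emph{essential}.

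\medskip
\noindent{\bf Words.} We write $\alpha\sub w$ if the word $\alpha$ is a subsequence of the word $w$. An increasing sequence of positions of $w$ that spells $\alpha$ is a \emph{placement} of $\alpha$. If the positions are consecutive, $\alpha$ is a \emph{factor} of $w$. The \emph{leftmost} (resp.\ \emph{rightmost}) placement puts every letter as early (resp.\ late) as possible. A word is \emph{repetition-free} if its letters are distinct.

Suppose that $X$ is linearly ordered, and let $\cT$ be a phylogenetic $X$-tree. If $x<y$ are the least leaves below the two children of some vertex of $\cT$, then $x$ is the \emph{host} of $y$. Each leaf other than the least element of $X$ has exactly one host. The word $w_\cT(x)$ lists the leaves hosted by $x$, in the order in which their paths join the path from $x$ up to the root. These words determine $\cT$. Indeed, the vertices whose least leaf is $x$ form a path, and $w_\cT(x)$ records which of the other such paths are attached to it, and where. We abbreviate $w_{\cT_\sigma}(x)$ to $w_\sigma(x)$. The following is immediate from the definition.

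\begin{observation}\label{o:host}
If $x$ is the host of $y$ in $\cT$ and $x,y\in Y$, then $x$ is the host of $y$ in $\cT|Y$.
\end{observation}

Now let $\cM$ be a tree-child network on $X$. At each non-leaf vertex, choose an arc to a child that is not a reticulation. The chosen arcs partition the vertex set into directed paths $P_x$, one ending at each leaf $x$. Let $t_x$ be the first vertex of $P_x$. The remaining arcs are called \emph{rungs}, and each of them ends at some $t_y$. Order $X$ so that $x<y$ whenever $t_x$ is a proper ancestor of $t_y$. Any such choice of paths and order will do, and we regard one as fixed.

The word $w_\cM(x)$ is obtained by walking up $P_x$ from $x$ and writing $y$ for each rung that leaves $P_x$ for $t_y$. Thus rungs correspond to occurrences of letters, and the total number of occurrences of $y$ in all words is the in-degree of $t_y$. Conversely, any words $w(x)$ whose letters exceed $x$, and in which every leaf but the least occurs, describe a tree-child network. Parts (i) and (ii) of the next lemma are known in essence~\cite{UZ,Z}. We include a proof for completeness.

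\begin{lemma}\label{l:words}
Let $\cM$ be a tree-child network on $X$.
\begin{enumerate}
\item[\rm (i)] For each switching $\sigma$ of $\cM$, the word $w_\sigma(x)$ consists of the occurrences in $w_\cM(x)$ whose rungs are used by $\sigma$.
\item[\rm (ii)] A phylogenetic $X$-tree $\cT$ is in $T(\cM)$ if and only if $w_\cT(x)\sub w_\cM(x)$ for all $x\in X$.
\item[\rm (iii)] Let $e$ be a reticulation arc leaving $P_x$, and let $w'$ be obtained from $w_\cM(x)$ by deleting the corresponding occurrence. Then $e$ is non-essential if and only if every repetition-free subsequence of $w_\cM(x)$ is a subsequence of $w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A switching uses all arcs of the paths $P_x$, and so it amounts to a choice of one occurrence of each letter. A directed path from a vertex of $P_x$ to a leaf $y\ne x$ contains $t_y$, whence $x<y$. Thus, in every switching, $x$ is the least leaf below each vertex of $P_x$. The non-leaf vertices of $\cT_\sigma$ are the tails of the used rungs, and (i) follows. Since a tree is determined by its words, (ii) follows from (i).

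In the same way, $\cT$ arises from a switching that avoids $e$ if and only if the condition in (ii) holds with $w'$ in place of $w_\cM(x)$. Each word $w_\cT(x)$ is repetition-free, and each repetition-free subsequence of $w_\cM(x)$ is a subsequence of $w_\sigma(x)$ for some $\sigma$. This gives (iii).
\end{proof}

\section{Open Ladders and Statement of the Main Result}\label{sec:statement}

In this section and the next two, $\cM$ is a binary tree-child network on $X$ and $\cN$ is an arbitrary phylogenetic network on $X$. Hosts and words of trees always refer to the order fixed for $\cM$. Each letter occurs at most twice in the words of $\cM$ taken together.

\medskip
\noindent{\bf Ladders.} In terms of words, a \emph{tight caterpillar ladder}~\cite{LS} is a factor
\begin{equation}\label{eq:tight}
a_1\;\,a_2a_1\;\,a_3a_2\;\cdots\;a_ka_{k-1}\;\,a_k
\end{equation}
of some $w_\cM(x)$, where $k\ge1$. For $k=1$, this factor is $a_1a_1$. The \emph{first} and \emph{last rungs} of the ladder correspond to the two ends of the factor.

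A word $a_1a_2\cdots a_k$ of $k\ge2$ distinct letters is an \emph{open ladder of $\cM$ at $x$} if
\begin{equation}\label{eq:open}
a_2a_1\;\,a_3a_2\;\cdots\;a_ka_{k-1}
\end{equation}
has a placement in $w_\cM(x)$ that includes the first occurrence of $a_1$ and the last occurrence of $a_k$ in that word. The two positions that spell the $i$th pair $a_{i+1}a_i$ form the \emph{$i$th link}.

\medskip
\noindent{\bf Chains.} Fix $x\in X$. If a letter $a$ of $w_\cM(x)$ also occurs in $w_\cM(y)$ for some $y\ne x$, put $\bar a=y$. Otherwise, put $\bar a=x$.

For a vertex $p$ of $\cN$, let $D(p)$ be the set of proper descendants of $p$. For a switching $\sigma$ of $\cN$ and a leaf $y$, the \emph{exit} $\ex_\sigma(y,p)$ is the first vertex of the $\sigma$-path of $y$ that is not in $D(p)$. After its exit, the path does not return to $D(p)$. Given a letter $z$ of $w_\cM(x)$, define the \emph{interface}
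$$I_\sigma(a,b)=\bigl(p,\ \ex_\sigma(b,p),\ \ex_\sigma(z,p),\ \ex_\sigma(\bar z,p)\bigr),\qquad\text{where }p=x\vee_\sigma a.$$

Let $a_1\cdots a_k$ be an open ladder at $x$, and take $z=a_k$. A \emph{chain} for this ladder in $\cN$ is a sequence $\sigma_1,\ldots,\sigma_{k-1}$ of switchings of $\cN$ with the following properties:
\begin{enumerate}
\item[\bf (C1)] $a_ia_{i+1}\sub w_{\sigma_i}(x)$ for $1\le i\le k-1$.
\item[\bf (C2)] $I_{\sigma_{i-1}}(a_i,a_{i+1})=I_{\sigma_i}(a_i,a_{i+1})$ for $2\le i\le k-1$.
\end{enumerate}
Thus each switching has to realize only one step of the ladder, and consecutive switchings have to agree only on a list of four vertices.

We can now state the main result.

\begin{theorem}\label{t:main}
Let $\cN$ be a phylogenetic network on $X$, and let $\cM$ be a binary tree-child network on $X$. Then $T(\cN)\subseteq T(\cM)$ if and only if
\begin{enumerate}
\item[\rm (A)] $T(\cN)|Y\subseteq T(\cM)|Y$ for every non-empty $Y\subseteq X$ with $|Y|\le4$, and
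\item[\rm (B)] no open ladder of $\cM$ has a chain in $\cN$.
\end{enumerate}
Moreover, whether $T(\cN)\subseteq T(\cM)$ can be decided in time polynomial in the sizes of $\cN$ and $\cM$.
\end{theorem}

Applying the theorem in both directions answers the question of~\cite{DLS21}.

\begin{corollary}
{\sc Display-Set-Equivalence} is solvable in polynomial time for binary tree-child networks.
\end{corollary}

We give two examples, in which all words other than that of $x$ are empty. First, the networks with words $abcabc$ and $abcacb$ are not isomorphic and have no tight caterpillar ladder. Each word contains every ordering of $\{a,b,c\}$ except $cba$, so the two networks display the same five trees.

Second, let $w_\cM(x)$ be the word~(\ref{eq:open}), and let $\cT$ be the tree with $w_\cT(x)=a_1\cdots a_k$. Then $\cT\notin T(\cM)$. However,~(\ref{eq:open}) contains $a_2a_1a_3\cdots a_k$ and all proper subsequences of $a_1\cdots a_k$, so $\cT|Y\in T(\cM)|Y$ for every non-empty proper subset $Y$ of $X$. Hence (B) cannot be avoided by replacing four with a larger constant in (A).

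If $\cM$ is obtained from a binary tree-child network $\cN$ by deleting a reticulation arc, then Theorem~\ref{t:main} characterizes when that arc is non-essential. In this case, the words of the two networks differ by one occurrence, and the explicit form found by Linz and Semple is quickly recovered.

\begin{proposition}[Linz and Semple~\cite{LS}]
The non-essential reticulation arcs of a binary tree-child network are the first and last rungs of its tight caterpillar ladders.
\end{proposition}

\begin{proof}
Let the reticulation arc $e$ correspond to an occurrence of $a_1$ in a word $w$, and let $w'$ be $w$ without this occurrence. We use Lemma~\ref{l:words}(iii), whose condition is unchanged by reversing $w$.

Suppose that $e$ begins a factor~(\ref{eq:tight}), and take a placement of a repetition-free word that includes $e$. Let $j$ be largest such that it includes the first occurrences of all of $a_1,\ldots,a_j$. Moving these letters to their second occurrences gives a placement of the same word in $w'$. So $e$ is non-essential.

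Conversely, let $e$ be non-essential. Then $a_1$ occurs twice in $w$, and we may assume that $e$ is the first occurrence. Suppose that $e$ begins a factor $a_1\,a_2a_1\cdots a_ia_{i-1}\,v\,a_i$ for some word $v$, as it does for $i=1$. If $v$ is empty, we are done. The word $a_1\cdots a_i$ can be placed before $v$ in $w$, but every placement in $w'$ ends at the second $a_i$. Hence each letter of $v$ occurs again after that position. If $v$ had two letters $b$ and $c$, then $w$ would contain both $a_1\cdots a_ibc$ and $a_1\cdots a_icb$, whereas $w'$ would contain only one of them. So $v$ is a single letter $a_{i+1}$, and we repeat the argument with $i+1$ in place of $i$.
\end{proof}

\section{Proof of the Characterization}\label{sec:proof}

Lemma~\ref{l:ladder} identifies open ladders as the obstructions to being a subsequence of $w_\cM(x)$. Lemmas~\ref{l:hosts} and~\ref{l:far} draw two consequences from (A), and Lemma~\ref{l:glue} uses them to merge a chain into a single switching.

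\begin{lemma}\label{l:ladder}
Let $\alpha$ be a repetition-free word whose letters all occur in $w=w_\cM(x)$. Then $\alpha\not\sub w$ if and only if some subsequence of $\alpha$ is an open ladder at $x$.
\end{lemma}

\begin{proof}
Let $a_1\cdots a_k$ be an open ladder, and suppose that it has a placement in $w$. Then $a_1$ is placed no earlier than the end of the first link. For $1<i<k$, the only occurrences of $a_i$ are the start of link $i-1$ and the end of link $i$. By induction, $a_i$ is placed at the latter. But $a_k$ does not occur after link $k-1$, a contradiction. Thus no word that contains an open ladder at $x$ is a subsequence of $w$.

Conversely, suppose that $\alpha\not\sub w$. Let $a_1\cdots a_k$ be a shortest subsequence of $\alpha$ that is not a subsequence of $w$. Then $k\ge2$. Let $f_1,\ldots,f_{k-1}$ be the leftmost placement of $a_1\cdots a_{k-1}$, and let $g_2,\ldots,g_k$ be the rightmost placement of $a_2\cdots a_k$. If $f_i<g_{i+1}$, then $f_1,\ldots,f_i,g_{i+1},\ldots,g_k$ places the whole word. Since $a_i\ne a_{i+1}$, it follows that $g_{i+1}<f_i$. For $1<i<k$, the word obtained by omitting $a_i$ has a placement, and so $f_{i-1}<g_{i+1}$. Therefore
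$$g_2<f_1<g_3<f_2<\cdots<g_k<f_{k-1}.$$
As $f_1$ is the first occurrence of $a_1$ and $g_k$ is the last occurrence of $a_k$, the word $a_1\cdots a_k$ is an open ladder.
\end{proof}

\begin{lemma}\label{l:hosts}
Suppose that {\rm (A)} holds, and let $\cT\in T(\cN)$. Then every letter of $w_\cT(x)$ occurs in $w_\cM(x)$. Furthermore, a letter $a$ of $w_\cM(x)$ is hosted by $x$ in $\cT$ if and only if it is hosted by $x$ in $\cT|\{x,a,\bar a\}$. In particular, if $\bar a=x$, then $x$ hosts $a$ in $\cT$.
\end{lemma}

\begin{proof}
Let $a$ be a leaf with host $h$ in $\cT$, and let $H$ be the set of leaves $y$ such that $a$ occurs in $w_\cM(y)$. The set $Y=H\cup\{a,h\}$ has at most four elements, so $\cT|Y=\cT'|Y$ for some $\cT'\in T(\cM)$. By Lemma~\ref{l:words}, the host of $a$ in $\cT'$ lies in $H$. Observation~\ref{o:host}, applied to both trees, shows that this host is $h$. Thus $h\in H$, which is the first assertion. If $a$ occurs in $w_\cM(x)$, then $H=\{x,\bar a\}$, and the remaining assertions follow from Observation~\ref{o:host}.
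\end{proof}

\begin{lemma}\label{l:far}
Suppose that {\rm (A)} holds. Let $a_1\cdots a_k$ be an open ladder at $x$, and let $2\le i\le k-3$. Then $a_{i+2}\notin D(x\vee_\sigma a_i)$ for every switching $\sigma$ of $\cN$.
\end{lemma}

\begin{proof}
The two occurrences of $a_i$ lie in links $i-1$ and $i$, and those of $a_{i+2}$ lie in links $i+1$ and $i+2$. By Lemma~\ref{l:words}(i), every tree in $T(\cM)$ restricts to $xa_i|a_{i+2}$. By (A), so does every tree in $T(\cN)$.

Let $p=x\vee_\sigma a_i$, and suppose that $\cN$ has a directed path $Q$ from $p$ to $a_{i+2}$. Let $q$ be the last vertex of $Q$ that lies on the $\sigma$-path of $x$ or of $a_i$. Modify $\sigma$ by assigning to each later vertex of $Q$ its predecessor on $Q$. The paths of $x$ and $a_i$ are unchanged, while the path of $a_{i+2}$ now contains $q$ and hence $p$. The resulting tree does not restrict to $xa_i|a_{i+2}$, a contradiction.
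\end{proof}

\begin{lemma}\label{l:glue}
Suppose that {\rm (A)} holds. If an open ladder $a_1\cdots a_k$ at $x$ has a chain in $\cN$, then $a_1\cdots a_k\sub w_\tau(x)$ for some switching $\tau$ of $\cN$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_{k-1}$ be a chain, and let $z=a_k$. For $1\le i\le k-1$, we construct a switching $\tau_i$ such that
\begin{enumerate}
\item[(a)] $a_1\cdots a_{i+1}\sub w_{\tau_i}(x)$, and
\item[(b)] $I_{\tau_i}(a_{i+1},a_{i+2})=I_{\sigma_i}(a_{i+1},a_{i+2})$ if $i\le k-2$.
\end{enumerate}
The lemma then follows with $\tau=\tau_{k-1}$.

Take $\tau_1=\sigma_1$. Let $2\le i\le k-1$, and assume that $\tau_{i-1}$ has been constructed. By (b) and (C2),
\begin{equation}\label{eq:interface}
I_{\tau_{i-1}}(a_i,a_{i+1})=I_{\sigma_i}(a_i,a_{i+1}).
\end{equation}
Let $p$ be the first entry of this interface, and define
$$\tau_i(v)=\begin{cases}\tau_{i-1}(v)&\text{if }v\in D(p),\\ \sigma_i(v)&\text{otherwise.}\end{cases}$$
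The switchings $\tau_i$ and $\tau_{i-1}$ have the same subtree below $p$. Hence $a_1\cdots a_i\sub w_{\tau_i}(x)$ and $x\vee_{\tau_i}a_i=p$. Let $Y$ consist of $x$, $a_{i+1}$, $z$, and $\bar z$, together with $a_{i+2}$ if $i\le k-2$.

\begin{sublemma}\label{s:same}
For each $y\in Y$, the $\tau_i$-path and the $\sigma_i$-path of $y$ coincide outside $D(p)$.
\end{sublemma}

It suffices to show that $\ex_{\tau_{i-1}}(y,p)=\ex_{\sigma_i}(y,p)$. For $y=x$, both exits are $p$. For $y\in\{a_{i+1},z,\bar z\}$, they agree by~(\ref{eq:interface}). This includes $a_{i+2}$ if $i=k-2$. If $i\le k-3$, then $a_{i+2}\notin D(p)$ by Lemma~\ref{l:far}, and so $a_{i+2}$ is its own exit in both switchings. This proves~(\ref{s:same}).

Consequently, for each $y\in Y$, either both paths of $y$ contain $p$, or $x\vee_{\tau_i}y$ and $x\vee_{\sigma_i}y$ are the same proper ancestor of $p$. By (C1), the second alternative holds for $y=a_{i+1}$. Call this ancestor $p'$. Since $D(p)\subseteq D(p')$, statement (b) follows from~(\ref{s:same}).

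As $p'$ is above $p$, to prove (a) it remains to show that $x$ hosts $a_{i+1}$ in $\cT_{\tau_i}$. If $\overline{a_{i+1}}=x$, this holds by Lemma~\ref{l:hosts}. Each of $a_2,\ldots,a_{k-1}$ occurs twice in $w_\cM(x)$, so we may assume that $a_{i+1}=z$ and $\bar z\ne x$. For any switching, the restriction to $\{x,z,\bar z\}$ is determined by whether $x\vee\bar z$ is below, equal to, or above $x\vee z$. By the previous paragraph, the outcome is the same for $\tau_i$ and $\sigma_i$. By (C1), $x$ hosts $z$ in $\cT_{\sigma_i}$ and so, by Lemma~\ref{l:hosts}, it also does in $\cT_{\tau_i}$. This establishes (a).
\end{proof}

\begin{proof}[Proof of the characterization in Theorem~\ref{t:main}]
Suppose that $T(\cN)\subseteq T(\cM)$. Then (A) holds. If an open ladder at $x$ had a chain, then Lemmas~\ref{l:glue} and~\ref{l:ladder} would give a switching $\tau$ of $\cN$ with $w_\tau(x)\not\sub w_\cM(x)$, contradicting Lemma~\ref{l:words}(ii). Hence (B) holds.

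Conversely, suppose that (A) holds and that $\cT_\sigma\notin T(\cM)$ for some switching $\sigma$ of $\cN$. Then $w_\sigma(x)\not\sub w_\cM(x)$ for some $x$. By Lemmas~\ref{l:hosts} and~\ref{l:ladder}, some subsequence of $w_\sigma(x)$ is an open ladder at $x$. The constant sequence $\sigma,\ldots,\sigma$ is a chain for it, and so (B) fails.
\end{proof}

\section{Comparing Display Sets in Polynomial Time}\label{sec:algorithm}

In this section, we complete the proof of Theorem~\ref{t:main}. Let $Y\subseteq X$, and let $p$ and $p'$ be vertices of $\cN$. The \emph{trace} of a switching $\sigma$ on $(Y,p,p')$ is the list of the vertices $y\vee_\sigma y'$, $\ex_\sigma(y,p)$, and $\ex_\sigma(y,p')$ for all $y,y'\in Y$. The trace determines $\cT_\sigma|Y$. Indeed, a tree is determined by its restrictions to three leaves, and $\cT_\sigma$ restricts to $ab|c$ exactly when $a\vee_\sigma c=b\vee_\sigma c$. The next lemma adapts the pebbling argument of~\cite{FHW}.

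\begin{lemma}\label{l:trace}
For each fixed $m$, if $|Y|\le m$, then all traces on $(Y,p,p')$ can be listed in time polynomial in the size of $\cN$.
\end{lemma}

\begin{proof}
Put a labeled token on each leaf in $Y$. Visit the non-root vertices in a fixed order in which each vertex precedes its parents. When $v$ is visited, choose a parent of $v$ and move all tokens on $v$ to it. The runs of this process are the switchings $\sigma$, and each token follows its $\sigma$-path. When $v$ is visited, all tokens whose paths contain $v$ are on $v$. So the tokens $y$ and $y'$ first meet at $y\vee_\sigma y'$, and all entries of the trace can be recorded as they arise.

A configuration consists of the positions of the tokens and the entries recorded so far. If $\cN$ has $n$ vertices, there are at most $(n+1)^{m^2+3m}$ configurations. We compute those reachable after each visit from those reachable before it. The final configurations give the traces.
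\end{proof}

Assume that (A) holds. For $x\in X$ and a letter $z$ of $w_\cM(x)$, we define a digraph $G_{x,z}$. Its vertices are the tuples $(L,c,I,I')$ such that
\begin{enumerate}
\item[(i)] $L$ is a placement in $w_\cM(x)$ of a word $ba$ with $a\ne b$, and $c$ is a letter of $w_\cM(x)$; and
\item[(ii)] some switching $\sigma$ of $\cN$ satisfies $ab\sub w_\sigma(x)$, $I=I_\sigma(a,b)$, and $I'=I_\sigma(b,c)$.
\end{enumerate}
There is an arc from this vertex to $(L',c',J,J')$ if $L'$ lies entirely after $L$, the positions in $L'$ spell $cb$, and $J=I'$. The vertex is \emph{initial} if $a\ne z$ and $L$ includes the first occurrence of $a$. It is \emph{final} if $b=z$ and $L$ includes the last occurrence of $z$.

\begin{lemma}\label{l:graph}
Some open ladder at $x$ with last letter $z$ has a chain in $\cN$ if and only if $G_{x,z}$ has a directed path, possibly of length zero, from an initial vertex to a final vertex.
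\end{lemma}

\begin{proof}
Given a ladder $a_1\cdots a_k$ and a chain, put $a_{k+1}=z$. The $i$th link, the letter $a_{i+2}$, and the switching $\sigma_i$ define a vertex of $G_{x,z}$. By (C2), these $k-1$ vertices form the required path.

Conversely, the placements along such a path spell a word of the form~(\ref{eq:open}) with $a_k=z$. For $1<i<k$, the letter $a_i$ occupies two positions. No letter occurs three times, so $a_i\ne a_j$ for all $j\ne i$. Also $a_1\ne z$. Thus $a_1\cdots a_k$ is an open ladder, and the switchings given by (ii) form a chain for it.
\end{proof}

\noindent{\sc Compare Display Sets}\\
{\bf Input.} A phylogenetic network $\cN$ and a binary tree-child network $\cM$ on $X$.\\
{\bf Output.} ``Yes'' if $T(\cN)\subseteq T(\cM)$, and ``No'' otherwise.
\begin{enumerate}
\item Compute an order on $X$ and the words of $\cM$.
\item If (A) fails, return ``No''.
\item For each $x\in X$ and each letter $z$ of $w_\cM(x)$, construct $G_{x,z}$. If a final vertex is reachable from an initial vertex, return ``No''.
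\item Return ``Yes''.
\end{enumerate}

\begin{proof}[Completion of the proof of Theorem~\ref{t:main}]
The algorithm is correct by Section~\ref{sec:proof} and Lemma~\ref{l:graph}. Step 1 needs only a topological ordering of $\cM$. Step 2 applies Lemma~\ref{l:trace} to both networks for $O(|X|^4)$ sets $Y$.

In Step 3, there are polynomially many choices of $x$, $z$, $L$, and $c$. For each, put $Y=\{x,a,\bar a,b,\bar b,c,z,\bar z\}$. For all vertices $p$ and $p'$ of $\cN$, list the traces on $(Y,p,p')$, and keep those with $x\vee_\sigma a=p$ and $x\vee_\sigma b=p'$. Such a trace contains $I_\sigma(a,b)$ and $I_\sigma(b,c)$. By Lemma~\ref{l:hosts}, it also determines whether $ab\sub w_\sigma(x)$. Since $|Y|\le8$, Lemma~\ref{l:trace} shows that $G_{x,z}$ can be constructed, and hence searched, in polynomial time.
\end{proof}

\section{Non-Essential Arcs in Non-Binary Tree-Child Networks}\label{sec:nonbinary}

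We now return to the deletion of a single arc, but allow reticulations with more than two parents. The following problem is $\Pi_2^P$-complete in general, and solvable in polynomial time for binary tree-child networks~\cite{LS}.

\medskip
\noindent{\sc Non-Essential-Arc}\\
{\bf Input.} A network $\cN$ on $X$ and one of its reticulation arcs $e$.\\
{\bf Question.} Does every tree in $T(\cN)$ arise from a switching that avoids $e$?

\begin{theorem}\label{t:degree}
For tree-child networks in which every in-degree is at most $d$, {\sc Non-Essential-Arc} can be solved in time $|X|^{O(d^2)}$. For tree-child networks with no bound on the in-degree, it is coNP-complete.
\end{theorem}

Let $\cN$ be tree-child with in-degrees at most $d$, where $d\ge2$, so that each letter occurs at most $d$ times. Write the word that contains $e$ as $u^Rzv$, where the displayed $z$ corresponds to $e$ and $u^R$ is the reverse of $u$. A \emph{blocker} for $v$ is a repetition-free word $\beta$, possibly empty and not containing $z$, such that $\beta\sub v$ and $z\beta\not\sub v$. Blockers for $u$ are defined in the same way. Two words are \emph{disjoint} if they share no letter.

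\begin{lemma}\label{l:blockers}
The arc $e$ is essential if and only if $u$ and $v$ have disjoint blockers.
\end{lemma}

\begin{proof}
The repetition-free words with a placement that includes $e$ are the words $\alpha^Rz\beta$, where $\alpha\sub u$ and $\beta\sub v$ are disjoint, repetition-free, and do not contain $z$. Such a word is a subsequence of $u^Rv$ if and only if $z\alpha\sub u$ or $z\beta\sub v$. Now apply Lemma~\ref{l:words}(iii).
\end{proof}

Blockers may be long, so we cannot afford to remember an arbitrary set of used letters while searching for them. The next two lemmas show that a shortest pair of blockers uses almost every letter that it passes.

Put $K=d^2$. For a blocker $\beta=b_1\cdots b_k$ for $v$, fix a placement $g_1<\cdots<g_k$, and put $g_0=0$. Let $V_j$ be the set of letters other than $z$ in the first $g_j$ positions of $v$.

\begin{lemma}\label{l:shorten}
Let $0\le j<k-K$, and let $y\in V_{j+1}-\{b_1,\ldots,b_{j+K}\}$. Then $v$ has a blocker that is shorter than $\beta$ and has all its letters in $\{y,b_1,\ldots,b_{j+K}\}$.
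\end{lemma}

\begin{proof}
Call the positions strictly between $g_i$ and $g_{i+1}$ \emph{gap $i$}. The letter $y$ occurs in some gap $i\le j$. As long as it also occurs in one of the gaps $i+1,\ldots,i+d-1$, replace $i$ with the index of such a gap. This happens at most $d-1$ times. We end with an index $i$ such that
$$i+d\le j+(d-1)^2+d<j+K,$$
and $y$ occurs in gap $i$ but at no position from $g_{i+1}$ to $g_{i+d}$.

Let $v'$ be the part of $v$ after position $g_{i+d}$, and let $B=\{b_{i+1},\ldots,b_{i+d}\}$. Each letter of $B$ occurs at most $d-1$ times in $v'$. We claim that some ordering of $B$ is not a subsequence of $v'$. Otherwise, scan $v'$ from left to right, each time picking the unpicked letter of $B$ whose next occurrence is latest and advancing to that occurrence. The letter picked last occurs in each of the $d$ stretches scanned, a contradiction.

Let $c\delta$ be a shortest repetition-free word over $B$ that is not a subsequence of $v'$, where $c$ is a letter. Then $\delta\sub v'$, and so
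$$\beta'=b_1\cdots b_i\,y\,c\,\delta$$
is a repetition-free subsequence of $v$. Its length is at most $i+d+1<k$. Suppose that $z\beta'$ has a placement in $v$. Since $z\beta\not\sub v$, the prefix $zb_1\cdots b_i$ ends no earlier than $g_{i+1}$. Thus $y$ is placed after $g_{i+d}$, and $c\delta\sub v'$, a contradiction. Hence $\beta'$ is a blocker.
\end{proof}

Call a subset of $X-\{z\}$ \emph{admissible} if it consists of all letters other than $z$ in some prefix of $u$, all letters other than $z$ in some prefix of $v$, and at most $2K$ further letters. There are $|X|^{O(d^2)}$ admissible sets.

\begin{lemma}\label{l:admissible}
If $e$ is essential, then a pair of disjoint blockers for $u$ and $v$ can be built from two empty words, appending one letter at a time, so that the set of letters used is admissible at every stage.
\end{lemma}

\begin{proof}
Choose disjoint blockers $\alpha=a_1\cdots a_h$ for $u$ and $\beta=b_1\cdots b_k$ for $v$ with $h+k$ minimum. Define $U_i$ from $\alpha$ and $u$ in the same way as $V_j$. Put $h^*=\max\{0,h-K\}$ and $k^*=\max\{0,k-K\}$. For $0\le i\le h^*$ and $0\le j\le k^*$, let
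$$S(i,j)=\{a_l:l\le\min\{h,i+K\}\}\cup\{b_l:l\le\min\{k,j+K\}\}.$$
Call $(i,j)$ \emph{closed} if $U_i\cup V_j\subseteq S(i,j)$. In that case, $S(i,j)$ is admissible, because $U_i\cup V_j$ contains $a_1,\ldots,a_i$ and $b_1,\ldots,b_j$. The pair $(0,0)$ is closed, and all subsets of $S(0,0)$ are admissible. So it suffices to show that, if $(i,j)\ne(h^*,k^*)$ is closed, then increasing one coordinate by one gives a closed pair.

By symmetry, assume that $j<k^*$. If $(i,j+1)$ is not closed, there is a letter $y\in V_{j+1}-S(i,j)$. Lemma~\ref{l:shorten} gives a blocker $\beta'$ for $v$ that is shorter than $\beta$ and has its letters in $\{y,b_1,\ldots,b_{j+K}\}$. By minimality, $y$ is a letter of $\alpha$. As $y\notin S(i,j)$, it follows that $i<h^*$.

If $(i+1,j)$ is not closed either, the same argument gives a letter $y'\notin S(i,j)$ of $\beta$ and a blocker $\alpha'$ for $u$ that is shorter than $\alpha$ and has its letters in $\{y',a_1,\ldots,a_{i+K}\}$. Since $\alpha$ and $\beta$ are disjoint, $y\ne y'$. Hence $\alpha'$ and $\beta'$ are disjoint, contradicting minimality.
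\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:degree}]
Describe a pair $(\alpha,\beta)$ of disjoint repetition-free words by its set $S$ of letters and by the positions at which the leftmost placements of $\alpha$ and $z\alpha$ in $u$, and of $\beta$ and $z\beta$ in $v$, end. Here the empty word ends at $0$, and a word without a placement ends at $\infty$. This description determines whether both words are blockers. It also determines the description obtained by appending a letter outside $S\cup\{z\}$ to either word. By Lemmas~\ref{l:blockers} and~\ref{l:admissible}, we can decide whether $e$ is essential by a search, starting from the empty words, through the $|X|^{O(d^2)}$ descriptions in which $S$ is admissible.

For unbounded in-degree, membership in coNP follows from Lemma~\ref{l:blockers}. Uzna\'nski~\cite{U} proved that, given $n$ and a word $t$ over $\{1,\ldots,n\}$, it is coNP-complete to decide whether every permutation of $\{1,\ldots,n\}$ is a subsequence of $t$. Let $\cN$ be the tree-child network on $\{x,z,1,\ldots,n\}$ with
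$$w_\cN(x)=z\,(12\cdots n)^n\,z\,t$$
and all other words empty, and let $e$ correspond to the first $z$. Then $u$ is empty and has the empty blocker. The blockers for $v$ are the repetition-free words over $\{1,\ldots,n\}$ that are not subsequences of $t$. So $e$ is non-essential if and only if $t$ contains every permutation.
\end{proof}

\section{Display Sets of Reticulation-Visible Networks}\label{sec:visible}

By Theorem~\ref{t:degree}, the algorithmic part of Theorem~\ref{t:main} does not extend to all non-binary tree-child networks $\cM$ unless $\mathrm{P}=\mathrm{NP}$. We finish by showing the same for binary reticulation-visible networks. For these networks, it can be decided in polynomial time whether a given phylogenetic $X$-tree is displayed~\cite{BS,GDZ}.

\begin{theorem}\label{t:visible}
{\sc Display-Set-Containment} is coNP-complete for binary reticulation-visible networks $\cN$ and $\cM$, even if $\cN$ is normal.
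\end{theorem}

\begin{proof}
By the result just quoted, a switching $\sigma$ of $\cN$ with $\cT_\sigma\notin T(\cM)$ can be checked in polynomial time. So the problem is in coNP.

Satisfiability of formulas in conjunctive normal form is NP-complete when each variable occurs at most three times~\cite{T}. By eliminating variables that occur with only one sign, and negating variables where necessary, we may assume that each variable occurs once negatively and once or twice positively. Introduce a symbol $y$ for each occurrence of a variable, and write $[y_1,\ldots,y_m]$ for $(\cdots(0\vee y_1)\vee\cdots)\vee y_m$, where $0$ is the constant false. Form the following \emph{terms}:
\begin{enumerate}
\item For a clause with occurrences $y_1,\ldots,y_m$, take $[y_1,\ldots,y_m]$.
\item For a variable with negative occurrence $y$ and positive occurrences $y'$ and $y''$, take $([y']\wedge[y''])\vee y$. If $y'$ is its only positive occurrence, take $[y']\vee y$.
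\end{enumerate}
Let $\Phi$ be the conjunction of all terms, bracketed in any way. Each symbol appears exactly twice in $\Phi$, in different terms. A \emph{selection} makes one appearance of each symbol true and the other false. A selection makes $\Phi$ true precisely if every clause term has a true symbol, and no variable has both a positive and a negative occurrence whose symbols are true in clause terms. Hence the instance is satisfiable if and only if some selection makes $\Phi$ true.

For each subformula $g$ of $\Phi$, we define a leaf $s_g$ and rooted digraphs $A_g$ and $M_g$. Here $(P,Q)$ denotes a new vertex with arcs to the top vertices of $P$ and $Q$. If a leaf is named twice in the same network, it is given a reticulation as its parent, and this reticulation receives both arcs.
\begin{enumerate}
\item If $g$ is an appearance of $0$, take new leaves $x_g$ and $s_g$, and put $A_g=x_g$ and $M_g=(x_g,s_g)$. We call $x_g$ a \emph{base leaf}.
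\item If $g=h\vee y$, put $s_g=s_h$, $A_g=(A_h,y)$, and $M_g=(M_h,y)$, where $y$ is regarded as a leaf.
\item If $g=f\wedge h$, take a new leaf $s_g$, and new reticulations $r_f$ and $r_h$ whose children are the tops of $M_f$ and $M_h$. Put
\begin{align*}
A_g&=\bigl((A_f,s_f),\,(A_h,s_h)\bigr),\\
M_g&=\Bigl(\bigl(((r_f,s_f),r_h),\,s_g\bigr),\ \bigl((r_h,s_h),r_f\bigr)\Bigr).
\end{align*}
We call the two outermost parts of $M_g$ its \emph{left} and \emph{right} sides.
\end{enumerate}
Let $\cN=(A_\Phi,s_\Phi)$ and $\cM=M_\Phi$. These are binary networks with the same leaves, and they can be built in polynomial time. The only reticulations of $\cN$ are the parents of the symbols $y$. The two parents of such a reticulation lie in different terms, and each has a child that is not a reticulation. So $\cN$ is normal. The construction of $\cM$ gives the following.

\begin{sublemma}\label{s:top}
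Every directed path in $\cM$ from the root to a tree vertex or a base leaf of $M_g$ contains the top of $M_g$.
\end{sublemma}

Each $M_g$ has a base leaf, and the reticulations other than those named $r_g$ are parents of leaves. So $\cM$ is reticulation-visible. In $\cM$, call the arc towards $s_g$ that is created together with this leaf its \emph{inner arc}. A second arc towards $s_g$, created in a later conjunction, is its \emph{outer arc}. The leaf $s_\Phi$ has no outer arc.

Fix a selection. Let $B_g$ be the tree obtained by following the definition of $A_g$ but omitting the false appearances of symbols, and let $\cT=(B_\Phi,s_\Phi)$. Each $B_g$ is a pendant subtree of $\cT$ that does not contain $s_g$. As the selection varies, $\cT$ ranges over $T(\cN)$.

\begin{sublemma}\label{s:false}
If $\Phi$ is false, then $\cT\in T(\cM)$.
\end{sublemma}

Route each symbol $y$ through its true appearance. We show by induction that $B_g$ can be embedded in $M_g$, and that $(B_g,s_g)$ can be embedded in $M_g$ if $g$ is false. This is clear for $g=0$. For $g=h\vee y$, it follows from the statement for $h$, because if $g$ is false, then $h$ is false and $y$ is omitted.

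Let $g=f\wedge h$. To embed $B_g$, route $r_f$ through the left side and $r_h$ through the right side, and use the outer arcs of $s_f$ and $s_h$. If $h$ is false, embed $(B_h,s_h)$ in $M_h$ and $B_f$ in $M_f$, route $r_f$ and $r_h$ through the left side, and use the outer arc of $s_f$. If $f$ is false, do the same on the right side with $f$ and $h$ interchanged. In either case, adding the inner arc of $s_g$ embeds $(B_g,s_g)$. This proves~(\ref{s:false}).

\begin{sublemma}\label{s:true}
If $\Phi$ is true, then $\cT\notin T(\cM)$.
\end{sublemma}

Suppose that $\cT=\cT_\tau$ for a switching $\tau$ of $\cM$. We show by induction that, if $g$ is true, then $\tau$ does not use the inner arc of $s_g$. For $g=\Phi$, this is a contradiction.

There is nothing to prove for $g=0$. Let $g=h\vee y$ be true. If $h$ is true, we apply the induction hypothesis. Otherwise, this appearance of $y$ is true, and the sibling subtree of $y$ in $\cT$ is $B_h$. If $\tau$ routed $y$ through its other appearance $h'\vee y$, then, by~(\ref{s:top}), the sibling subtree would contain the base leaves of $M_{h'}$. These belong to a different term and are not in $B_h$. So $\tau$ routes $y$ through the top of $M_g$, and $B_h$ contains every leaf whose $\tau$-path meets the top of $M_h$. Since $s_g=s_h$ is not in $B_h$, it follows from~(\ref{s:top}) that its inner arc is not used.

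Lastly, let $g=f\wedge h$ be true. By induction, $\tau$ uses the outer arcs of $s_f$ and $s_h$. If it also used the inner arc of $s_g$, then $\cT$ would restrict to $s_fs_g|s_h$. But the pendant subtree $B_g$ contains $s_f$ and $s_h$ and not $s_g$. This proves~(\ref{s:true}).

By~(\ref{s:false}) and~(\ref{s:true}), $T(\cN)\subseteq T(\cM)$ if and only if the given instance is unsatisfiable.
\end{proof}

\end{document}
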